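\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\bFDR{\textnormal{bFDR}}
\def\P{\mathbb{P}}
\DeclareMathOperator*{\argmax}{argmax}

\title{A counting proof of boundary false discovery rate control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The boundary false discovery rate (bFDR) of a multiple testing procedure is the chance that its last rejection is a true null. For $m$ independent $p$-values with uniform nulls, \citet{xiang2026} show that the support line procedure at level $\alpha$ has bFDR exactly $\bar\pi_0\alpha$, where $\bar\pi_0$ is the fraction of true nulls. Earlier proofs calculate the total length of the set of values at which a given $p$-value is the last rejection, either by differentiating the optimal objective or by summing a telescoping series. We give a proof in which no such length is calculated. Cut $[0,\alpha)$ into $m$ equal bins. Once we know the other $p$-values and the position of a null $p$-value within its bin, exactly one choice of bin makes it the last rejection. The probability of that event is therefore $\alpha\times 1/m$. The proof needs nothing beyond the definition of an order statistic, and it also gives an exact formula when the nulls are not uniform.
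\end{abstract}

\section{Introduction}\label{sec-intro}

Imagine that we test $m$ hypotheses, and that one particular null among them is true. How likely is it to end up as the last entry on our list of discoveries? We might expect the answer to depend on the other $p$-values, since they help to decide where the list ends. For the support line (SL) procedure of \citet{soloff2024}, it does not. If the null $p$-value is uniform and independent of the rest, the answer at level $\alpha$ is always $\alpha/m$.

This identity is the basis for finite-sample control of the local false discovery rate of \citet{efron2001}. \citet{soloff2024} discovered it and applied it in the Bayesian two-groups model. \citet{xiang2026} defined the \emph{boundary false discovery rate} (bFDR) for fixed hypotheses, and summed the identity over the true nulls to obtain their main theorem, an exact formula for the bFDR of the SL procedure. The guarantee has since been extended to adaptive procedures \citep{mostow2026a,mostow2026b}, and versions of it are now available for conformal $p$-values \citep{gao2026}, compound $p$-values \citep{zhu2026} and knockoffs \citep{soloff2026}.

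We know of two proofs of the identity. Both hold the other $p$-values fixed and compute the Lebesgue measure of the set of values of $p_i$ that make it the last rejection. This set is a union of intervals, whose number and endpoints vary with the other $p$-values. \citet[Lemma~2]{soloff2024} measure it by recognizing its indicator as the derivative of the optimal value of the SL objective. \citet[Appendix~B]{xiang2026} find the intervals one rank at a time and add up their lengths.

In this work we condition on one more quantity, the remainder of $p_i$ modulo $\alpha/m$. This leaves $m$ equally likely values for $p_i$ in $[0,\alpha)$, and we show that \emph{exactly one} of them is the last rejection. Hence
\[
\P(H_i\text{ is the last rejection})\;=\;\P(p_i<\alpha)\cdot\frac1m\;=\;\frac{\alpha}{m}.
\]
Showing that exactly one of several equally likely configurations succeeds is a classical device in ballot problems, where it appears as the cycle lemma \citep{dvoretzky1947,takacs1967}. We borrow that pattern of argument, but do not use any ballot theorem. The reduction to a single null hypothesis is taken from \citet{soloff2024} and \citet{xiang2026}. To our knowledge, conditioning on the remainder is new in this problem.

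Section~\ref{sec-control} states the theorem and proves it in full. Section~\ref{sec-interpret} illustrates the argument, compares it with the earlier proofs, and applies it to non-uniform nulls. Section~\ref{sec-discussion} discusses its limits.

\section{Controlling the boundary FDR}\label{sec-control}

\subsection{Review of the support line procedure}

Let $p_1,\dots,p_m\in[0,1]$ be $p$-values for fixed null hypotheses $H_1,\dots,H_m$. Write $m_0$ for the number of true nulls, $\bar\pi_0\coloneqq m_0/m$, and $p_{-i}\coloneqq(p_j)_{j\ne i}$. Denote the order statistics by $p_{(1)}\le\dots\le p_{(m)}$ and the corresponding hypotheses by $H_{(1)},\dots,H_{(m)}$, and set $p_{(0)}\coloneqq0$. At level $\alpha>0$, the SL procedure $\mathcal R_\alpha$ rejects $H_{(1)},\dots,H_{(R_\alpha)}$, where
\begin{equation}\label{eq-SL}
R_\alpha\in\argmax_{\ell=0,\dots,m}\;\{c\ell-p_{(\ell)}\},\qquad c\coloneqq\frac{\alpha}{m}.
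\end{equation}
Ties in the ordering or in the maximization may be broken by any rule. When $R_\alpha>0$ we call $H_{(R_\alpha)}$ the \emph{last rejection}, and
\[
\bFDR(\mathcal R_\alpha)\coloneqq\P\big(R_\alpha>0\text{ and }H_{(R_\alpha)}\text{ is true}\big).
\]

It is convenient to put $p_{(\ell)}\coloneqq0$ for $\ell<0$ and $p_{(\ell)}\coloneqq\infty$ for $\ell>m$. We may then let $\ell$ range over all integers in \eqref{eq-SL} without changing the maximizers. For every integer $\ell$ and every $t\ge0$, the definition of the order statistics reads
\begin{equation}\label{eq-count}
p_{(\ell)}>t\quad\iff\quad\#\{j:p_j\le t\}<\ell.
\end{equation}

\subsection{Finding the winning bin}

The following is Theorem~5.1 of \citet{xiang2026}. The non-null distributions are arbitrary, and may have atoms.

\begin{thm}\label{thm-main}
Let $0<\alpha\le1$. Suppose that the $p$-values are independent, and that those of the true nulls are $\textnormal{Uniform}(0,1)$. Then
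\[
\bFDR(\mathcal R_\alpha)=\bar\pi_0\alpha.
\]
\end{thm}

\begin{proof}
The events $E_i\coloneqq\{H_i\text{ is the last rejection}\}$ are disjoint, so it suffices to show $\P(E_i)=\alpha/m$ for each true null $H_i$. Split $p_i$ into a bin number $K$ and a remainder $U$,
\[
p_i=U+cK,\qquad K\in\{0,1,2,\dots\},\quad U\in[0,c).
\]
For integers $k\ge0$, define
\[
N_k\coloneqq\#\{j\ne i:p_j\le U+ck\},\qquad K^*\coloneqq\text{the largest maximizer of }N_k-k.
\]
Then $K^*$ is a function of $(U,p_{-i})$ alone, and $K^*\le m-1$ because $N_k-k<0\le N_0$ for $k\ge m$. We claim that, almost surely,
\begin{equation}\label{eq-claim}
E_i\text{ occurs}\quad\iff\quad K=K^*.
\end{equation}

Almost surely, neither $p_i$ nor any $p_i-p_j$ with $j\ne i$ is an integer multiple of $c$. In that case $p_i$ has the unambiguous rank $r=N_K+1$, and no other index ties with $r$ in \eqref{eq-SL}. Therefore
\begin{alignat*}{2}
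E_i\text{ occurs}
&\iff p_{(\ell)}>p_i+c(\ell-r) &\qquad&\text{for all integers }\ell\ne r\\
&\iff p_{(r+k-K)}>U+ck &&\text{for all }k\ge0,\ k\ne K\\
&\iff N_k+1\{k>K\}<r+k-K &&\text{for all }k\ge0,\ k\ne K\\
&\iff N_k-k+1\{k>K\}\le N_K-K &&\text{for all }k\ge0,\ k\ne K.
\end{alignat*}
The second line substitutes $\ell=r+k-K$ and omits the inequalities with $k<0$, which hold because their right sides are negative. The third line is \eqref{eq-count}, and the fourth uses $r=N_K+1$. The fourth line says that $K$ is the largest maximizer of $N_k-k$, which proves \eqref{eq-claim}.

Since $K^*\le m-1$, the event $K=K^*$ requires $p_i<\alpha$, which has probability $\alpha$. Given $p_i<\alpha$, the bin number $K$ is uniform on $\{0,\dots,m-1\}$ and independent of $(U,p_{-i})$, so it equals $K^*$ with probability $1/m$. Thus $\P(E_i)=\alpha/m$.
\end{proof}

\begin{remark}
The restriction $\alpha\le1$ is implicit in \citet{xiang2026} and explicit in \citet{soloff2024}. It is necessary, since $\bar\pi_0\alpha$ could otherwise exceed one. For $\alpha>1$, Proposition~\ref{prop-density} below gives $\bFDR(\mathcal R_\alpha)\le\bar\pi_0\alpha$. At $\alpha=0$, only $p$-values equal to zero can be rejected, so the formula holds trivially.
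\end{remark}

\section{Interpreting the proof}\label{sec-interpret}

\subsection{Why condition on the remainder?}

Plot the order statistics against their ranks. Then $H_i$ is the last rejection when the line of slope $c$ through $(r,p_i)$ passes below all the other points. At integer ranks, this line takes the values $U+ck$. The procedure therefore compares the other $p$-values only with this grid, and the grid stays the same when $p_i$ moves by a whole number of bins. That is why a single sequence of counts $N_k$ settles the outcome for all $m$ bins.

Table~\ref{tab-example} gives a numerical example. The sequence $N_k-k$ is maximized at $k=0$ and $k=2$, so $K^*=2$. Running the SL procedure separately for each of the five values of $p_i$ confirms that only this bin makes $p_i$ the threshold.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccccc}
Bin $k$ & $0$ & $1$ & $\mathbf{2}$ & $3$ & $4$\\ \hline
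$p_i=U+ck$ & $0.05$ & $0.15$ & $\mathbf{0.25}$ & $0.35$ & $0.45$\\
$N_k-k$ & $1$ & $0$ & $\mathbf{1}$ & $0$ & $-1$\\
SL threshold $p_{(R_\alpha)}$ & $0.19$ & $0.19$ & $\mathbf{0.25}$ & $0.19$ & $0.19$
\end{tabular}
\caption{Example with $m=5$, $\alpha=0.5$ and $U=0.05$. The other four $p$-values are held at $0.02$, $0.16$, $0.19$ and $0.70$.}
\label{tab-example}
\end{table}

\subsection{Comparison with earlier proofs}

Fix $p_{-i}$, and let $W$ be the set of values of $p_i$ for which $E_i$ occurs. \citet{soloff2024} study the function $\varphi(p_i)=\min_\ell\{p_{(\ell)}-c\ell\}$. They describe how each order statistic varies with $p_i$, deduce that $\varphi$ is continuous and piecewise linear, and identify its slope with the indicator of $W$ away from the knots. The fundamental theorem of calculus then gives the measure of $W$ as $\varphi(1)-\varphi(0)$. A separate argument, which follows the ranks as $p_i$ moves from one end of its range to the other, evaluates this difference.

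The alternative proof of \citet{xiang2026} divides $W$ according to the rank of $p_i$. Each piece is an interval, whose length involves the maxima of the leave-one-out objective to the left and to the right of that rank. One must then determine which pieces are non-empty and check that their lengths telescope to $c$. \citet{soloff2026} also uses a telescoping sum for the knockoff analog.

The proof in Section~\ref{sec-control} replaces these calculations with one application of \eqref{eq-count}, the same elementary relation that expresses the procedure of \citet{benjamini1995} through the empirical distribution function \citep{storey2004}. It never follows the order statistics as $p_i$ varies, and never evaluates the optimal objective or an endpoint of $W$. It also explains why the measure of $W$ does not depend on $p_{-i}$. By \eqref{eq-claim}, $W$ contains exactly one point from each residue class modulo $c$, apart from finitely many classes. The other $p$-values determine which point that is, but they cannot change how many there are.

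\subsection{Non-uniform null distributions}

The equivalence \eqref{eq-claim} is deterministic once ties are excluded, so it applies to any null density. Write $K_i^*(u,p_{-i})$ for the winning bin of $p_i$ when its remainder is $u$. The next result is proved in Appendix~\ref{sec-proofs}.

\begin{proposition}\label{prop-density}
Let $\alpha>0$. Suppose that each null $p_i$ is independent of $p_{-i}$ and has a density $f^{(i)}$, taken to be zero outside $[0,1]$. Then for each true null $H_i$, almost surely,
\begin{equation}\label{eq-density}
\P(E_i\mid p_{-i})=\int_0^c f^{(i)}\big(u+cK_i^*(u,p_{-i})\big)\,du.
\end{equation}
Consequently,
\begin{equation}\label{eq-bound}
\bFDR(\mathcal R_\alpha)\le\sum_{i:\,H_i\textnormal{ is true}}\;\int_0^c\max_{k=0,\dots,m-1}f^{(i)}(u+ck)\,du.
\end{equation}
\end{proposition}

If every null density is at most one on $[0,\alpha]$, the right side of \eqref{eq-bound} is at most $m_0c=\bar\pi_0\alpha$. This recovers the extension noted by \citet[Remark~3]{soloff2024} and \citet[Section~5.3]{xiang2026}.

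Formula \eqref{eq-density} also shows why super-uniformity is not enough: a super-uniform null can put extra mass in the winning bin. In the counterexample of \citet{xiang2026}, $m=2$, $\alpha=1/2$, and the one non-null $p$-value equals $1/4$. Here $N_0=0$ and $N_1=1$, so $K^*=1$ for every remainder. Their null density equals $3/2$ on that bin, and \eqref{eq-density} returns their value $\bFDR=3/8$, which exceeds $\bar\pi_0\alpha=1/4$.

\section{Discussion}\label{sec-discussion}

The two factors in $\alpha/m$ have separate meanings. To be the last rejection, a null $p$-value must fall below $\alpha$, and it must then land in the one bin out of $m$ singled out by its remainder and the other $p$-values. We end with two settings that this argument does not settle.

\begin{itemize}
\item \textbf{Dependent $p$-values.} The identity $\P(E_i)=\P(K=K^*)$ holds whenever the $p$-values have a joint density. Bounding the bFDR then amounts to bounding the success rate of one particular guess of $K$ from $(U,p_{-i})$. It would be useful to know which forms of dependence keep that rate near $\alpha/m$.

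\item \textbf{Unequal rewards.} The proof relies on every rejection adding the same amount $c$ to the objective \eqref{eq-SL}. If different hypotheses earned different rewards, there would in general be no common grid. The derivative argument of \citet{soloff2024} appears better suited to such variants.
\end{itemize}

\appendix
\section{Proofs of additional results}\label{sec-proofs}

\begin{proof}[Proof of Proposition~\ref{prop-density}]
Since $p_i$ has a density and is independent of $p_{-i}$, almost surely neither $p_i$ nor any $p_i-p_j$ with $j\ne i$ is an integer multiple of $c$. The derivation of \eqref{eq-claim} used no other distributional assumption, and did not use $\alpha\le1$. Splitting the range of $p_i$ into bins gives
\[
\P(E_i\mid p_{-i})=\int_0^c\sum_{k\ge0}1\{k=K_i^*(u,p_{-i})\}\,f^{(i)}(u+ck)\,du,
\]
which is \eqref{eq-density}. Because $K_i^*\le m-1$, the integrand is at most the maximum in \eqref{eq-bound}. Taking expectations and summing over the true nulls proves \eqref{eq-bound}.
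\end{proof}

\end{document}
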